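\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\Ric{\mathop{\rm Ric}\nolimits}
\def\vol{\mathop{\rm vol}\nolimits}
\def\Isom{\mathop{\rm Isom}\nolimits}
\def\HH{\mathbb{H}}
\def\RR{\mathbb{R}}
\def\FF{\mathbb{F}}
\def\head#1{\par\medskip\noindent{\bf #1}\ }
\def\qed{\hfill$\Box$\par\medskip}

\begin{document}

\begin{center}{\Large\bf Peaks of the Hartle--Hawking Wavefunction:\\
Growth Rates, Inhomogeneous Topologies\\ and the Eta Invariant}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Kodama's workshop summary \cite{Kodama} covers many unrelated
contributions. This paper takes up the one it discusses first. That is
Carlip's argument that, for $\Lambda<0$, Einstein spaces are so numerous
that the Hartle--Hawking wavefunction may be peaked at special spatial
topologies. I determine the growth of the number of real saddle points for
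every spatial geometry, apart from one product geometry. I also show that
infinite peaks occur at topologies which are not the totally geodesic
boundary of any orientable hyperbolic 4-manifold.

The next section reviews earlier work and states three theorems. Section 3
shows that the boundary metric fixes the local geometry of a saddle point.
Section 4 counts the saddle points. Section 5 contains the analysis needed
for the examples, and Section 6 constructs a peak at a topology which has
no locally homogeneous metric. The final section constructs peaks with
non-integral eta invariant.

\section{Spacetime Topology}

Let $(\Sigma,h)$ be a closed connected Riemannian 3-manifold. A {\it
filling} is a compact connected 4-manifold $(W,g)$ with $\Ric=-3g$ and
totally geodesic boundary, together with an isometry $\Sigma\to\partial W$.
These are the real tunneling geometries \cite{GH} for $\Lambda<0$. Two
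fillings are identified if they are isometric relative to $\Sigma$. Let
$\rho_h(v)$ be the number of fillings of volume at most $v$. To lowest
order, their contribution to the wavefunction is
\begin{equation}\label{psi}
\Psi[h]=\sum_W e^{-\kappa\vol W},\qquad
\kappa=\frac{9}{8\pi|\Lambda|L_{\rm pl}^2}.
\end{equation}

{\bf S. Carlip} \cite{Carlip}, using an argument of Lubotzky and Thurston,
obtained a factorial lower bound for the number of closed Einstein spaces.
He suggested that (\ref{psi}) diverges for some $h$. {\bf J.G. Ratcliffe}
and {\bf S.T. Tschantz} \cite{RT} proved this for one particular hyperbolic
$\Sigma$. Their example is also the one used in the recent work
\cite{Cotler}.

{\bf M. Anderson}, {\bf S. Carlip}, {\bf J.G. Ratcliffe}, {\bf S. Surya}
and {\bf S.T. Tschantz} \cite{ACRST} found further peaks by Einstein Dehn
filling. These lie at hyperbolic or nearly hyperbolic metrics, which
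suggested a mechanism for spatial homogeneity. They left open whether there
are other peaks. In particular, {\bf D.D. Long} and {\bf A.W. Reid}
\cite{LR} had shown that a hyperbolic 3-manifold with an orientable
hyperbolic filling has integral eta invariant. It is asked in
\cite[Sec.~6]{ACRST} whether a manifold with non-integral $\eta$ can be the
totally geodesic boundary of a non-hyperbolic Einstein space.

The answer to the counting problem depends on a single number. Let $\Pi$ be
the image of $\pi_1\Sigma$ in $\pi_1W$. Call a finite connected cover {\it
admissible} if its group contains $\Pi$, so that $\Sigma$ lifts to it
homeomorphically. Let $k(W)\le\infty$ be the supremum of the degrees of
admissible covers of $W$. I write $f\asymp f'$ if $f/f'$ eventually lies
between two positive constants.

\head{Theorem 1.} {\it Suppose that $(\Sigma,h)$ has a filling $W$ and is
not locally a product of a hyperbolic plane and a line.
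\begin{itemize}
\item[\rm(i)] If $k(W)=1$, then $W$ is the only filling.
\item[\rm(ii)] If $k(W)=2$, then $\rho_h(v)\asymp v$.
\item[\rm(iii)] If $k(W)\ge3$, then $\ln\rho_h(v)\asymp v\ln v$.
\end{itemize}
If $W$ is orientable, the same holds when only orientable fillings are
counted.}

\medskip
Thus (\ref{psi}) either converges for all $\Lambda<0$ or diverges for all
$\Lambda<0$. In case (iii) I call $h$ a {\it peak}. The upper bounds count
all Einstein fillings. They have no analogue for closed Einstein spaces,
infinitely many of which have bounded volume \cite{Anderson,ACRST}. The
product geometry has to be excluded, because products of surfaces give
continuous families of fillings \cite{Carlip}.

\head{Theorem 2.} {\it Every hyperbolic metric which has a filling is a
peak. The number of homeomorphism types of its fillings of volume at most
$v$ also has logarithm $\asymp v\ln v$.}

\head{Theorem 3.} {\it There are peaks, with orientable fillings,
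\begin{itemize}
\item[\rm(a)] on a closed 3-manifold which admits no locally homogeneous
metric;
\item[\rm(b)] on infinitely many closed 3-manifolds which admit a
hyperbolic metric with non-integral eta invariant.
\end{itemize}}

Part (a) shows that divergence of the sum over topologies does not single
out homogeneous universes. Part (b) answers the question of \cite{ACRST}
quoted above. By \cite{LR} and Lemma 1 below, the peak in (b) is not at the
hyperbolic metric itself.

\section{Continuation of Solutions}

Write $2W$ for the double of $W$. The first lemma is a form of unique
continuation for Einstein metrics (compare \cite{AH}).

\head{Lemma 1.} {\it Gluing manifolds with $\Ric=-3g$ by an isometry of
totally geodesic boundaries gives a smooth Einstein metric. All fillings of
a given $(\Sigma,h)$ satisfy $2W=\Gamma_W\backslash X$ with the same simply
connected $X$. The groups $\Gamma_W\subset G=\Isom X$ can be chosen so that
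they share the subgroup $\Pi$ and $\Gamma_W$ determines the filling.}

\head{Proof.} Near the boundary $g=dt^2+h_t$, with $\dot h_0=0$. The
Einstein equation expresses $\ddot h_t$ through $h_t$, $\Ric(h_t)$ and
terms quadratic in $\dot h_t$. Hence the Taylor series of $h_t$ is even in
$t$ and is determined by $h$. This proves the first statement.

Einstein metrics are analytic \cite[Ch.~5]{Besse}. A complete simply
connected analytic manifold is determined by its curvature tensor and all
its covariant derivatives at one point \cite[Ch.~VI]{KN}. Fix
$x_0\in\Sigma$. Then there are coverings $p_W:(X,x)\to(2W,x_0)$ whose
differentials at $x$ agree, when $T_{x_0}W$ is identified with
$T_{x_0}\Sigma\oplus\RR$ by the inward normal.

The component $H$ of $p_W^{-1}(\Sigma)$ through $x$ is totally geodesic. So
$H$, its inward side and the local isometry $H\to\Sigma$ are independent of
$W$. The group $\Pi$ consists of the side-preserving extensions of the deck
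transformations of $H\to\Sigma$, and so it is independent of $W$ as well.
Finally, $W$ is the part of $\Gamma_W\backslash X$ on the inward side of
the image of $H$.\qed

The next lemma is auxiliary. Related splitting theorems, also proved with
the volume density of orbits, are due to {\bf C. B\"ohm} and
{\bf R.A. Lafuente} \cite{BL}.

\head{Lemma 2.} {\it Let $M=\Gamma\backslash X$ be a closed 4-manifold with
$\Ric=-3g$ and universal cover $X$. If $G=\Isom X$ is not discrete, then
$X$ is symmetric.}

\head{Proof.} Suppose that the Killing algebra $\mathfrak g$ is not
semisimple. Then it has a non-zero abelian ideal invariant under $G$, with
basis $Y_1,\dots,Y_l$. Consider a point where these fields have maximal
rank. If a linear combination $Y$ vanishes there, the skew map $\nabla Y$
kills the tangent space of the orbit and has its image in that space. So
$\nabla Y=0$ there and $Y\equiv0$. Hence
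$u=\frac12\ln\det\langle Y_i,Y_j\rangle$ is finite somewhere.

At such a point take the $Y_i$ orthonormal. The vector
$\nabla_{Y_j}Y_i=-\frac12\nabla\langle Y_i,Y_j\rangle$ is normal to the
orbit. Bochner's formula and the skew-symmetry of $\nabla Y_i$ give
\[
\Delta u=3l+\sum_i|\nabla Y_i|^2-2\sum_{i,j}|\nabla_{Y_j}Y_i|^2\ge3l .
\]
Each element of $\Gamma$ changes $u$ by a constant. By Hodge theory some
harmonic function $f$ on $X$ changes by the same constants. Then $u-f$
descends to $M$ and has a maximum, which is impossible. So $\mathfrak g$ is
semisimple.

It has no compact factor either. Otherwise take a basis of the sum of the
compact factors, orthonormal for minus the Killing form. Then $\sum|Y_i|^2$
descends to $M$ and has positive Laplacian at its maximum.

Since isotropy groups are compact, $\mathfrak g$ now acts faithfully on
each orbit. So all orbits have dimension at least two, and the
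two-dimensional ones have constant negative curvature. Let $d$ be the
largest dimension of an orbit.

If $d=2$, then $\mathfrak g=\mathfrak{sl}_2(\RR)$ and, as in Birkhoff's
theorem, the metric is locally a warped product $g_B+f^2g_{\HH^2}$. The
Einstein equation makes the Hessian of $f$ on the surface $B$ a multiple of
$g_B$. Rotating $\nabla f$ by a right angle in $B$ therefore gives a
Killing field, which extends to $X$ \cite{Nomizu}. It is normal to the
orbits and so vanishes. Then $X$ is a product of two hyperbolic planes,
contrary to $d=2$.

If $d=3$, the slice theorem shows that the two-dimensional orbits project
to a closed, possibly empty, surface $S\subset M$, and that nearby orbits
are tubes around it. Outside such a tube the normals to the orbits form a
line field transverse to the boundary. Hence $\chi(M)=\chi(S)\le0$. This
contradicts Berger's inequality $\chi(M)>0$ for non-flat Einstein
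4-manifolds \cite[Ch.~6]{Besse}.

So $d=4$ and $X$ is homogeneous. Simply connected homogeneous Einstein
4-manifolds are symmetric \cite{Jensen}.\qed

Up to scale, the symmetric possibilities are $\HH^4$, the complex
hyperbolic plane and $\HH^2\times\HH^2$. The space $X$ of Lemma 1 has a
reflection in $H$. The complex hyperbolic plane has no reflection in a
hypersurface, and in $\HH^2\times\HH^2$ every mirror is $\HH^2\times\RR$.
Under the hypothesis of Theorem 1, therefore, {\it either $X=\HH^4$ or $G$
is discrete}. Comparison with $dt^2+\cosh^2t\,h$ shows that $X=\HH^4$
exactly when $h$ is hyperbolic.

\section{Counting of Saddle Points}

In this section I prove Theorems 1 and 2. Gluing copies of a manifold with
three equal boundaries is the idea of \cite{RT}. The first step shows that
such a manifold exists whenever $k\ge3$.

\head{The lower bound for $k\ge3$.} Let $W_1$ be an admissible cover of
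degree $d\ge3$. Its boundary components correspond to the orbits of $\Pi$
on the fibre $\{1,\dots,d\}$, and $1$ is fixed. If there are at least three
orbits, put $Y=W_1$.

Otherwise $\partial W_1=\Sigma\sqcup\Sigma'$ and $\pi_1W$ acts doubly
transitively. Its action on ordered pairs of distinct points defines a
connected cover $W_2$. The orbits $\{(1,j)\}$ and $\{(j,1)\}$ give two
copies of $\Sigma'$ in $\partial W_2$, and the orbit of $(2,3)$ gives a
third component. Let $Y$ be $W_1$ glued to $W_2$ along one copy of
$\Sigma'$.

In both cases $\partial Y$ consists of $\Sigma$ and at least two other
components. Double $Y$ along one of the others. Double the result along its
whole boundary except the two copies of $\Sigma$. Four copies of $\Sigma$
remain, and capping one with $W$ leaves a connected manifold $Z$ with three
boundary components, each isometric to $\Sigma$. Call them ports 1, 2
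and 3.

Take copies $Z_1,\dots,Z_{2n}$. Glue $Z_j$ to $Z_{j+1}$ along port 2 for
odd $j$ and along port 1 for even $j$. Cap port 1 of $Z_{2n}$ with $W$, and
call the resulting chain $T$. For a permutation $\beta$ of
$\{1,\dots,n\}$, glue port 3 of $Z_{2i-1}$ to port 3 of $Z_{2\beta(i)}$.
This gives a filling $W_\beta$, whose boundary is port 1 of $Z_1$. If $W$
is orientable, so is $W_\beta$: give odd and even copies opposite
orientations.

Let $q_\beta:T\to W_\beta$ be the quotient map. If
$f:W_\beta\to W_{\beta'}$ is an isometry relative to $\Sigma$, the local
isometries $fq_\beta$ and $q_{\beta'}$ agree to first order along $\Sigma$.
Since $T$ is connected they agree everywhere, so $\beta=\beta'$. Therefore
\begin{equation}\label{lower}
\rho_h(2n\vol Z+\vol W)\ge n!\,.
\end{equation}

\head{The case $X=\HH^4$.} The universal cover of $W$ is an intersection of
half-spaces bounded by disjoint hyperplanes, one of which is $H$. If $\Pi$
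had finite index in $\pi_1W$, this set would lie at bounded distance from
$H$. No other hyperplane does so, hence the set would be a half-space,
which is absurd. So the index is infinite.

Next I use the doubling argument of \cite{LN}. Let $\theta$ be the
automorphism of $\Gamma_W=\pi_1W*_\Pi\pi_1W$ which exchanges the factors.
If $a\in\pi_1W\setminus\Pi$, then $\theta a\ne a$. As $\Gamma_W$ is linear
and finitely generated, some homomorphism $\phi$ to a finite group has
$\phi(\theta a)\ne\phi(a)$. The subgroup of $\pi_1W$ on which
$\phi\theta=\phi$ has finite index, contains $\Pi$ and omits $a$. So $\Pi$
is an intersection of finite-index subgroups. Hence $k(W)=\infty$, and
(\ref{lower}) applies.

There are at most $v^{Cv}$ closed hyperbolic 4-manifolds of volume at most
$2v$ \cite{BGLM}. By the Kazhdan--Margulis lower bound on covolumes, each
has $O(v)$ isometries. A filling is determined by its double, a reflection
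of the double, a side, and one of finitely many identifications of the
mirror with $\Sigma$. So each double arises from $O(v)$ fillings, which
gives the upper bound. Homeomorphic fillings have isometric doubles by
Mostow rigidity. Hence each homeomorphism type accounts for $O(v)$
fillings, and Theorem 2 follows.

\head{Discrete $G$, $k\ge3$.} From now on $G$ is discrete. It is cocompact,
hence finitely generated, and
\begin{equation}\label{index}
2\vol W=[G:\Gamma_W]\vol(G\backslash X).
\end{equation}
A group with $s$ generators has at most $(n!)^s$ subgroups of index $n$.
With Lemma 1 and (\ref{lower}), this proves (iii).

\head{Discrete $G$, $k=1$.} In an admissible cover of $2W$, the two pieces
next to the lift of $\Sigma$ are admissible covers of $W$. So the cover is
trivial. Consequently every finite-index subgroup of $G$ which contains
$\Pi$ contains $\Gamma_W$.

Let $W'$ be any filling. Then $\Gamma_W\subset\Gamma_{W'}$, and the
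admissible covers of $2W'$ have bounded degree. If $W'$ had a non-trivial
admissible cover, one could double it along all boundary components except
$\Sigma$ and glue any number of copies in a cycle. This would give
admissible covers of $2W'$ of unbounded degree. So $k(W')=1$, and by
symmetry $\Gamma_W=\Gamma_{W'}$. This proves (i).

\head{Discrete $G$, $k=2$.} There is exactly one non-trivial admissible
cover $W_1$, and $\partial W_1=\Sigma\sqcup\Sigma$. Attaching $n$ copies of
$W_1$ in a row to $W$ gives a filling of volume $(2n+1)\vol W$. This is the
lower bound.

Let $X_1$ be the two-sided infinite chain of copies of $W_1$. It is a
regular cover of $2W$ with infinite dihedral deck group $\Gamma_W/\bar\Pi$.
Proceeding piece by piece from the lift of $\Sigma$, one sees that an
admissible cover of $2W$ is a cycle of copies of $W_1$ or a chain of them
capped at both ends by $W$. It is therefore covered by $X_1$. Hence
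$\bar\Pi$ is the intersection of all finite-index subgroups of $G$
containing $\Pi$. In particular $\bar\Pi\subset\Gamma_{W'}$ for every
filling $W'$.

If $\vol W'\le v$, the group $\Gamma_W\cap\Gamma_{W'}$ corresponds to a
subgroup of index $O(v)$ in the infinite dihedral group, and there are
$O(v^2)$ of these. The group $\Gamma_{W'}$ is a union of at most
$[G:\Gamma_W]$ of its $O(v)$ cosets in $G$. So $\rho_h$ is polynomially
bounded. By (\ref{lower}) and (i), every filling $W'$ has $k(W')=2$, and
then it has the same chain $X_1$.

Thus $W'$ is determined by an involution $a'\in\Isom X_1$. It is the
quotient by $a'$ of the slab between $\Sigma$ and $a'\Sigma$, which lies on
the inward side of $\Sigma$. Suppose that $W'$ and $W''$ have equal volume.
The connected hypersurfaces $a'\Sigma$ and $a''\Sigma$ both separate the
ends of $X_1$. They must meet, since otherwise one slab would properly
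contain the other. As $\Isom X_1$ is discrete, only finitely many of its
elements $e$ satisfy $e\Sigma\cap\Sigma\ne\emptyset$. So the number of
fillings of any one volume is bounded, and (\ref{index}) proves (ii).\qed

\section{Einstein Dehn Filling}

The examples use the construction of {\bf M. Anderson} \cite{Anderson} and
{\bf R.H. Bamler} \cite{Bamler}. Their theorems assume bounded volume,
which fails in one of my examples, so I prove the version needed. The use
of Koiso's $L^2$ estimate follows {\bf J. Fine} and {\bf B. Premoselli}
\cite{FP}. Below, $C$ denotes constants independent of $L$.

\head{Lemma 3.} {\it Let $M_L$, with $L\to\infty$, be finite-volume
hyperbolic 4-manifolds whose cusps are cut off by disjoint horospherical
3-tori of total volume $O(L)$. Assume that the injectivity radius is
bounded below outside the cusps. On each torus choose a simple closed
geodesic, the slope, of length $\asymp L$. Replace each cusp by
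$D^2\times T^2$ so that the slope bounds the disc.

For large $L$ the resulting closed manifold has a metric with $\Ric=-3g$.
Every isometry of $M_L$ which preserves the system of tori and unoriented
slopes extends to an isometry of it.}

\head{Proof.} Take Euclidean coordinates on a torus with $x$ along the
slope, whose length is $\ell$, and put $\epsilon=4\pi/(3\ell)$. Replace the
cusp by
\[
\bar g=\frac{dr^2}{U}+U\,dx^2+r^2(dy^2+dz^2),\qquad
U=r^2-\frac{\zeta(r)\epsilon^3}{r},\qquad \epsilon\le r\le1,
\]
where the fixed cutoff $\zeta$ is 1 for $r\le\frac12$ and 0 near $r=1$.
Since $U'(\epsilon)=4\pi/\ell$, the metric closes smoothly at $r=\epsilon$.
For $r\le\frac12$ it is the toral black hole, which is Einstein. The error
is $O(L^{-3})$, with all derivatives, on a region of volume $O(L)$. So
\begin{equation}\label{error}
\|\Ric_{\bar g}+3\bar g\|_{H^4}\le CL^{-5/2}.
\end{equation}

Unwrapping $T^2$ gives a cover of uniformly bounded geometry. The deck
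transformations which move a given point a bounded distance correspond to
lattice points in a cylinder of radius $O(L)$ and length $\ell$. There are
$O(L^3)$ of them. The Sobolev inequality in the cover therefore gives
\begin{equation}\label{sob}
\|\gamma\|_{C^3}\le CL^{3/2}\|\gamma\|_{H^6}.
\end{equation}

Consider the gauge-fixed operator
\[
E(g)=\Ric_g+3g+\delta_g^*\bigl(\delta_{\bar g}g
+\tfrac12d\,{\rm tr}_{\bar g}g\bigr).
\]
On a closed manifold, $E(g)=0$ and $\Ric_g<0$ imply $\Ric_g=-3g$
\cite[Sec.~2]{Bamler}. The linearization of $E$ at $\bar g$ is $\frac12J$,
where $J=\nabla^*\nabla-2\mathring R+O(L^{-3})$ is self-adjoint and
$(\mathring R\gamma)_{ij}=R_{ikjl}\gamma^{kl}$.

Put $w=(\epsilon/r)^3$ in the filled cusps and $w=0$ elsewhere. Up to
$O(L^{-3})$, the curvature operator is diagonal, with $K_{rx}=K_{yz}=w-1$
and the other four sectional curvatures equal to $-1-w/2$. The eigenvalues
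of $\mathring R$ are then $-3$, $1-w$, $1+w/2$ and $1+2w$. Integrating
$|\nabla\gamma|^2\ge\nabla_k\gamma_{ij}\nabla^i\gamma^{kj}$ by parts gives
Koiso's inequality
\[
\|\nabla\gamma\|^2\ge\langle\mathring R\gamma,\gamma\rangle
+(3-CL^{-3})\|\gamma\|^2
\]
in $L^2$. Hence, up to errors $CL^{-3}\|\gamma\|^2$,
\begin{equation}\label{two}
\langle J\gamma,\gamma\rangle\ge2\int(1-w)|\gamma|^2,\qquad
\langle J\gamma,\gamma\rangle\ge\|\nabla\gamma\|^2-6\|\gamma\|^2 .
\end{equation}

The meridian discs $r\le2\epsilon$, weighted by $(r/\epsilon)^2$, are
independent of $L$, and $1-w$ vanishes only at their centres. By Rellich's
theorem, functions on such a disc satisfy
\[
\int f^2\le\frac1{12}\int|\nabla f|^2+C\int(1-w)f^2 .
\]
Apply this to $f=|\gamma|$, and note that $1-w\ge\frac78$ elsewhere. Then
(\ref{two}) gives $\|\gamma\|^2\le C\langle J\gamma,\gamma\rangle$. The
curvature and its derivatives are bounded, so integration by parts yields
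$\|J^{-1}\|_{H^4\to H^6}\le C$.

After up to four differentiations, each term in the nonlinear part of
$E(\bar g+\gamma)$ has at least two factors $\nabla^a\gamma$, of total
order at most six. All factors but one have order at most three and are
controlled by (\ref{sob}). So on the ball $\|\gamma\|_{H^6}\le L^{-2}$ the
nonlinear part is a map to $H^4$ with Lipschitz constant $CL^{-1/2}$. By
(\ref{error}) and the contraction principle, $E(\bar g+\gamma)=0$ has a
unique solution in this ball. It is smooth by ellipticity and has negative
Ricci curvature by (\ref{sob}), so it is Einstein. By uniqueness it
inherits the isometries of $\bar g$.\qed

\section{Inhomogeneous Peaks}

The blocks below are a variant of the 24-cell block of {\bf A. Kolpakov}
and {\bf B. Martelli} \cite{KM}. Closing a boundary by a free involution is
a standard device in the construction of geometric boundaries.

Let $P\subset\HH^4$ be the regular ideal 24-cell, with vertices in the
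directions $\pm e_i\pm e_j$. It is right-angled and its facets are ideal
octahedra. Colour red the eight facets with normals $\pm e_i$. The other
sixteen have normals $(\pm1,\pm1,\pm1,\pm1)$, which I identify with
$\FF_2^4$. Colour them blue or green according to parity. Adjacent facets
have different colours. The cross-section at a vertex is a cube whose
opposite faces have the same colour. All cusps below are cut off by one
fixed symmetric family of small horoballs in $P$.

Let $V=\FF_2^4/\langle(1,1,1,1)\rangle$ and $Q=\FF_2\oplus V$. Label a blue
or green facet $f$ by $(1,[f])\in Q$. Take sixteen copies $P_\alpha$,
$\alpha\in Q$, and glue $P_\alpha$ to $P_{\alpha+\lambda}$ by the identity
along every facet with label $\lambda$. Adjacent facets have distinct
labels, so the result $B$ is a hyperbolic manifold with totally geodesic
boundary. It is oriented by the first coordinate of $Q$.

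The eight neighbours of a red facet map bijectively to $V$. Hence each red
facet gives one boundary component $\tilde N$. It consists of sixteen
octahedra, whose faces $f\in\FF_2^3$ carry the labels
$(1,f)\in\FF_2\oplus\FF_2^3$. I need three of its properties.

First, $\tilde N$ is a fourfold cover of the manifold $N$ obtained by
doubling an octahedron along its blue and then its green faces. This $N$
has six square cusps, each with a blue loop and a green loop, which cross
the faces of that colour. The four labels around a vertex are distinct and
sum to zero. So $\tilde N$ has twelve toral cusps, each given by the
sublattice $\{(p,q):p+q\mbox{ even}\}$ in this basis. Every cusp of $B$ has
cross-section $T^2\times[0,1]$.

Second, a symmetry of the octahedron acts affinely on $\FF_2^3$, so it
lifts to $\tilde N$. Composing with a translation of $Q$ if necessary, one
can make the lift reverse orientation.

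Third, $\tilde N$ has the orientation-reversing involution
\[
\tau\bigl((a,f),x\bigr)=\bigl((a,\,f+a(1,1,1)+(1,0,0)),\,-x\bigr).
\]
It is free, since only the centre of the octahedron has $x=-x$ and no index
$(a,f)$ is fixed. It exchanges opposite vertices, and it exchanges blue and
green.

Let $D$ be the double of $B$ along all its boundary components except those
of $e_4$ and $e_1$. Denote the remaining components by $N_4,N_1$ and their
mirror images by $N_4',N_1'$. Name the vertices $e_4\pm e_j$ of the first
octahedron $\pm j$. Glue $N_4'$ to $N_1'$ by an orientation-reversing lift
of an isometry $\varphi$ of octahedra which exchanges blue and green and
sends the vertex 2 to $e_1+e_4$. Close $N_1$ by identifying $x$ with
$\tau x$. The result $W^0$ is orientable and has connected boundary $N_4$.

To follow the cusps, name the vertices of the second octahedron by means of
$\varphi$. Inside $D$, the vertex 1 of $N_4$ is joined to the vertex 2 of
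$N_1$, and likewise in the mirror image. All other vertices of these four
components are joined to their mirror images. The cusps which meet
$\partial W^0$ therefore follow the paths
\begin{align*}
&(N_4,1)\to(N_1,2)\stackrel{\tau}{\to}(N_1,-2)\to(N_1',-2)
 \stackrel{\varphi}{\to}(N_4',-2)\to(N_4,-2),\\
&(N_4,2)\to(N_4',2)\stackrel{\varphi}{\to}(N_1',2)\to(N_4',1)
 \stackrel{\varphi}{\to}(N_1',1)\to(N_1,1)\\
&\qquad\quad\stackrel{\tau}{\to}(N_1,-1)\to(N_1',-1)
 \stackrel{\varphi}{\to}(N_4',-1)\to(N_4,-1),\\
&(N_4,3)\to(N_4',3)\stackrel{\varphi}{\to}(N_1',3)\to(N_1,3)\\
&\qquad\quad\stackrel{\tau}{\to}(N_1,-3)\to(N_1',-3)
 \stackrel{\varphi}{\to}(N_4',-3)\to(N_4,-3).
\end{align*}
Each marked step exchanges blue and green. These cusps have cross-section
$T^2\times I$, and they pair the tori of $\tilde N$ by
orientation-reversing isometries according to the pattern
\begin{equation}\label{pair}
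1\leftrightarrow-2,\quad 2\leftrightarrow-1\quad\mbox{(colours kept)},
\qquad 3\leftrightarrow-3\quad\mbox{(colours exchanged)}.
\end{equation}
The three paths use every vertex of $N_4,N_4',N_1,N_1'$. So all other cusps
are doubles, with cross-section $T^2\times S^1$. I call them interior.

Let $K$ be the double of $B$ along all components except that of $e_4$. Its
boundary is two copies of $\tilde N$, and each torus of one is joined to
its mirror image. For $m\ge1$ attach $m$ copies of $K$ in a row to $W^0$,
obtaining $W^m$. The pattern (\ref{pair}) is unchanged. All cusps of $2W^m$
are 3-tori, of total volume $O(m)$. The injectivity radius outside them is
bounded below.

On each interior cusp choose the slope in $T^2$ given by
\begin{equation}\label{slope}
(p,q)=(2n+1,\,4n+1).
\end{equation}
These integers are odd and coprime. Suppose that the remaining slopes are
also invariant under the reflection of $2W^m$ and that Lemma 3 applies.
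Then the reflection is an isometry of the Einstein metric. So half of the
filled manifold is an orientable Einstein manifold $W$ with totally
geodesic boundary.

Moreover $k(W)=\infty$. Indeed, the facet $-e_4$ shares no vertex with
$e_4$. Its hypersurface in $K$ therefore meets only interior cusps, and it
extends over solid tori to a closed two-sided hypersurface in $W$ disjoint
from $\partial W$. It does not separate, because the halves of $K$ are also
joined along other facets. Intersection with it defines a surjection
$\pi_1W\to\mathbb Z$ which kills $\Pi$.

\head{Proof of Theorem 3(a).} Take $n=m$. Each cusp $T^2\times I$ of $W^m$
doubles to $T^2\times S^1$, and I choose this $S^1$ as its slope. All
slopes have length $\asymp m$, so Lemma 3 applies for large $m$. In each of
these copies of $D^2\times T^2$ the reflection fixes a diameter times
$T^2$. Thus $\Sigma=\partial W$ is the compact core of $\tilde N$ with its
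twelve boundary tori glued in pairs.

This $\Sigma$ is connected, contains incompressible tori, and has a
hyperbolic piece in its torus decomposition. So it is not hyperbolic,
Seifert fibred or a Sol manifold, and it admits no locally homogeneous
metric \cite{Scott}. In particular the induced metric is not the excluded
product, and Theorem 1(iii) shows that it is a peak.\qed

\section{Eta Invariant}

For Theorem 3(b) take $m=1$ and let $n\to\infty$ in (\ref{slope}). In
positively oriented bases (blue loop, green loop), give the cusps of $N$
the slopes
\[
(p,q)\mbox{ at }1,2,3,\qquad(-p,q)\mbox{ at }-1,-2,\qquad
(q,p)\mbox{ at }-3 .
\]
They lift to $\tilde N$, and by (\ref{pair}) they agree at the two ends of
each cusp $T^2\times I$. Lemma 3 therefore gives a manifold $W$ as above.
Its boundary $\Sigma_n$ is an unbranched fourfold cover of the Dehn filling
$N(n)$ of $N$ along these slopes. For large $n$ both admit hyperbolic
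metrics, by Thurston's Dehn filling theorem. So the metric induced on
$\Sigma_n$ is not the excluded product, and it is a peak by Theorem 1(iii).

It remains to study the hyperbolic metrics. Let CS denote their
Chern--Simons invariant, normalized as the imaginary part of the complex
volume. It is defined modulo $\pi^2$, is multiplicative under covers, and
satisfies ${\rm CS}\equiv3\pi^2\eta$ \cite{APS}. So if $\eta(\Sigma_n)$ is
an integer, then $4\,{\rm CS}(N(n))\equiv0$. I show that ${\rm CS}(N(n))$
converges to a limit from which it differs for all large $n$. This excludes
that congruence for large $n$ and gives infinitely many distinct
$\Sigma_n$.

I use the following results of {\bf W.D. Neumann} and {\bf D. Zagier}
\cite{NZ} and {\bf T. Yoshida} \cite{Yoshida}. Let $u_j,v_j$ be the
logarithmic holonomies of the blue and green loops at the cusp $j$. There
is a holomorphic function $\Phi(u)$ near $0$, even in each variable, with
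$\Phi(0)=0$ and $v_j=\frac12\partial\Phi/\partial u_j$. The filling along
long slopes $(p_j,q_j)$ is given by $p_ju_j+q_jv_j=2\pi i$. For integers
with $p_js_j-q_jr_j=1$ one has, modulo $i\pi^2$,
\begin{equation}\label{nz}
\vol+i\,{\rm CS}\equiv{\rm const}+\frac1{4i}\Bigl(\Phi-\sum u_jv_j\Bigr)
+\frac\pi2\sum(r_ju_j+s_jv_j).
\end{equation}

Put $z_j=u_j^2$. Since the cusps of $N$ are square,
\[
\Phi=i\sum z_j+iR(z)+O(|u|^6),\qquad
R=c\sum z_j^2+\sum_{j<k}d_{jk}z_jz_k .
\]
The reflection of $N$ in its blue faces makes the coefficients of $R$ real.
The colour-preserving symmetries are transitive on the cusps, which is why
a single $c$ appears.

To find $d_{jk}$, deform the octahedron. In the upper half-space take the
four vertical planes over a rectangle with sides $a\ge b$, and the four
hemispheres which have these sides as diameters. The planes over the short
sides and the hemispheres over the long sides are blue. For $a=b$ this is
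the regular ideal octahedron. For $a$ slightly larger than $b$, the central
vertex $k$ opens into an edge where the blue hemispheres meet at an angle
$\vartheta$ with $\cos(\vartheta/2)=b/a$. All other angles remain right and
the other five vertices remain ideal.

Four copies give a deformation of $N$ with $z_k=-4\vartheta^2$ and all
other $z_j=0$. The ratio of the green to the blue width is $b/a$ at the
opposite vertex $\infty$. Inversion at a corner shows that it is $a/b$ at
the four adjacent vertices. On the other hand this ratio is
$1+d_{jk}z_k+O(z_k^2)$. So $d_{jk}=\frac1{32}$ for opposite vertices and
$-\frac1{32}$ for adjacent ones, that is,
\begin{equation}\label{R}
R=c'\sum z_j^2-\frac1{64}\Bigl(\sum z_j\Bigr)^2
+\frac1{16}(z_1z_{-1}+z_2z_{-2}+z_3z_{-3}),\qquad c'\in\RR .
\end{equation}

The filling equations say that $u$ is a critical point of
\[
S=\frac12\Phi+\sum\frac1{q_j}\Bigl(\frac12p_ju_j^2-2\pi iu_j\Bigr).
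\]
Eliminating $v_j$ from (\ref{nz}) gives
${\rm CS}\equiv{\rm const}-\frac12{\rm Re}\,S+\pi^2\sum s_j/q_j$. The
critical point is $u_j=u_j^0+O(n^{-3})$ with $u_j^0=2\pi i/(p_j+iq_j)$, so
\[
S=\sum\frac{2\pi^2}{q_j(p_j+iq_j)}+\frac i2R(z^0)+O(n^{-6}),
\qquad z_j^0=(u_j^0)^2 .
\]
It follows that
\[
{\rm CS}(N(n))\equiv{\rm const}
+\pi^2\sum\frac{p_jr_j+q_js_j}{p_j^2+q_j^2}
+\frac14{\rm Im}\,R(z^0)+O(n^{-6}).
\]
If $(r,s)$ belongs to $(p,q)$, one may take $(r,-s)$ for $(-p,q)$ and
$(-s,-r)$ for $(q,p)$. The sum then cancels in pairs.

Put $z=-4\pi^2/(p+iq)^2$. Then $z_j^0=z$ at $1,2,3$, while $z^0_j=\bar z$
at $-1,-2$ and $z^0_{-3}=-\bar z$. The first and last terms of (\ref{R})
are real, and $\sum z_j^0=4\,{\rm Re}\,z+2i\,{\rm Im}\,z$. Since
$n^2z\to\pi^2(3+4i)/25$,
\[
{\rm CS}(N(n))\equiv{\rm const}-\frac1{16}{\rm Re}\,z\,{\rm Im}\,z+O(n^{-6})
={\rm const}-\frac{3\pi^4}{2500\,n^4}+O(n^{-5}).
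\]
This is the required behaviour, and Theorem 3(b) is proved.\qed

Three limitations remain. I do not know whether cases (i) and (ii) of
Theorem 1 actually occur. At a non-hyperbolic peak the factorial count is a
count of distinct solutions, as in (\ref{psi}), and I have not shown that
their homeomorphism types are equally numerous. Finally, the physical
conclusions concern the lowest-order sum over real saddle points, without
one-loop factors.

\end{document}
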